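# Exact joint law of the wave function and the persistent current in a one-channel disordered ring at arbitrary flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the Abrikosov–Ryzhkin model, Kolokolov found the density correlators on the infinite line and the mean single-level current in a ring. I obtain the joint law of the current and the whole density profile of a level, for any circumference and any flux with nonzero current. Both are explicit functionals of one free Brownian path in the hyperbolic plane. This gives the distribution of the current and all multipoint correlators of the ring as heat traces. For a long ring I find every real moment of the current, with its prefactor. Moments above the first contain a factor $\exp[-\mathrm{const}\,(L/l)^{1/3}]$ that the transfer matrix at a single energy misses. The mean absolute total current is exactly half the single-level one, and the covariance of its flux harmonics is also calculated.

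## 1. Introduction and definition of the model

Every level of a disordered ring threaded by a flux $\Phi$ carries a current. This current depends on the whole wave function, including its tails. We study it for weak disorder and an arbitrary ratio of the circumference $2L$ to the localization length $l$.

At weak disorder the amplitudes $v=(v_1,v_2)$ of the right- and left-moving waves obey the Abrikosov–Ryzhkin equation [1,2]. As in [1], this is the model we solve. Set $l$, $\hbar$ and the Fermi velocity to one, so the circumference is $t=2L/l$. Then
$$dv=\left(iE\sigma_z\,dx+\sigma_+\circ d\zeta+\sigma_-\circ d\bar\zeta\right)v,\qquad 0\le x\le t. \tag{1}$$
Here $\sigma_\pm=(\sigma_x\pm i\sigma_y)/2$, and $\zeta$ is a complex Brownian motion with $d\zeta\,d\bar\zeta=dx$ and $d\zeta^2=0$. Products are in the Stratonovich sense. The ring is closed by
$$e^{i\varphi\sigma_z}v(t)=e^{i\theta}v(0),\qquad \theta=2\pi\Phi\in(0,\pi). \tag{2}$$
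The phase $\varphi$ contains $2kL$ and the forward scattering. It is uniform on $[0,2\pi)$, which corresponds to the averaging over the circumference in [1]. The symbol $\mathbb E$ denotes the average over $\zeta$ and $\varphi$.

Multiplying $v$ by $e^{i\alpha(x)\sigma_z}$ changes the phase of $d\zeta$ but not its law. A linear $\alpha$ trades a shift of $E$ for a shift of $\varphi$, and a step function moves $\varphi$ to any point of the ring. Hence the statistics of levels, currents and densities is invariant under energy shifts and under rotations of the ring.

Let $\psi_n$ be the normalized eigenfunctions and $j_n=\partial E_n/\partial\theta$ their currents. In a clean ring $|j_n|=1/t$. The level average of a quantity $F_n$ is defined by
$$\mathbb E\sum_n h(E_n)F_n=\rho\,\langle F\rangle\int h(E)\,dE, \tag{3}$$
where $\rho$ is the mean density of levels.

Kolokolov [1], extending the small-flux result of Dorokhov [3], found (in the present normalization)
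$$\langle|j|\rangle=\mathbb E J,\qquad J=\frac1t\,\frac{\sin\theta}{\sqrt{\sin^2\theta+\sinh^2\Gamma}}, \tag{4}$$
where $\cosh^{-2}\Gamma$ is the transmission probability of the opened ring. The average is
$$\langle|j|\rangle=\frac{\sin^2\theta\;e^{-t/4}}{\sqrt{\pi}\,t^{3/2}}\int_{-\infty}^{\infty}\frac{e^{-y^2/t}\cosh y\,dy}{\sin^2\theta+\sinh^2y}. \tag{5}$$
He also calculated the multipoint density correlators for $t=\infty$. He left open how $j$ is related to the total current.

The closest later work is by Cattaneo, Gamba and Kolokolov [4], who obtained moments and a distribution function of the current by the same single-energy method. As I understand it, their random variable is $J$. This is not the current of a level, and we shall see that the two have different laws. Ancliff [5] found the full distribution of the transfer matrix. He pointed out that it does not determine the higher moments of the current, which involve neighbouring energies.

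Titov, Braun and Fyodorov [6] treated negative moments of the zero-flux level curvature for $t\gg1$. The local density of states of the ring was studied in [7]. The shape of eigenfunctions is known on an interval with separated boundary conditions [8,9], where no current flows.

The main result here is the joint law (10). It yields the distribution (15), the correlators (16), and the long-ring moments (24) and (28). The total current is described by (33) and (37).

Two known ideas are used. One is the relation between transfer matrices and hyperbolic Brownian motion [10]. The other is averaging over a boundary parameter [11], which Valkó and Virág [12] applied to Dirac operators with separated boundary conditions.

## 2. Brownian representation for averaged functionals of an eigenstate

Let $T(x)$ be the fundamental matrix of (1), and put
$$M=e^{i\varphi\sigma_z}T(t),\qquad \tau(E)=\tfrac12\operatorname{tr}M .$$
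For real $E$ these matrices belong to $SU(1,1)$, so $T^\dagger\sigma_zT=\sigma_z$. The levels are given by $Mv=e^{i\theta}v$, that is, $\tau(E)=\cos\theta$. Since $e^{i\theta}\ne\pm1$, the matrix $M$ is elliptic and $v^\dagger\sigma_zv\neq0$.

Vary $Mv=e^{i\theta}v$ and multiply by the left eigenvector $v^\dagger\sigma_z$. Using $M^{-1}\partial_EM=i\int_0^tT^{-1}\sigma_zT\,dx$, we get
$$\delta E\int_0^t|v(x)|^2dx+\delta\varphi\,|v(0)|^2=\delta\theta\;v^\dagger\sigma_zv. \tag{6}$$
Thus $j_n=\psi_n^\dagger\sigma_z\psi_n$ and $\partial E_n/\partial\varphi=-|\psi_n(0)|^2$.

A vector with $v^\dagger\sigma_zv=1$ defines the point $v_2/v_1$ of the Poincaré disc, of curvature $-1$. The hyperbolic cosine of its distance from the origin $o$ is $|v|^2$. The group $SU(1,1)$ acts on the disc by isometries. If $c$ is the point defined by $v(0)$, then
$$|v(x)|^2=\cosh r(x),\qquad r(x)=\operatorname{dist}(c,B_x),\qquad B_x=T(x)^{-1}o. \tag{7}$$

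At $E=0$, the equation for $T^{-1}$ is the usual rolling construction of Brownian motion. An increment $d\zeta$ displaces the point by $2|d\zeta|$, so the generator of $B$ is the Laplace–Beltrami operator $\Delta$. By the energy-shift symmetry, $B$ has the same law at every real $E$.

Now fix $\zeta$ and $E$, and ask for which $\varphi$ the energy $E$ is a level with positive current. In that case $M^{-1}$ is the rotation by $2\theta$ about $c$, and it takes $B_0=o$ to $M^{-1}o=B_t$.

**There is exactly one such centre $c$.** It must lie on the perpendicular bisector of $B_0B_t$. As a point runs along this bisector, the oriented angle it subtends changes monotonically from $0$ to $2\pi$, so it equals $2\theta$ once. With $d=\operatorname{dist}(B_0,B_t)=2\Gamma$, the isosceles triangle gives
$$\sinh r(0)=\sinh r(t)=\frac{\sinh(d/2)}{\sin\theta}. \tag{8}$$

Conversely, $c$ determines a unique $M\in SU(1,1)$ whose eigenvector at $c$ has eigenvalue $e^{i\theta}$. The matrix $MT(t)^{-1}$ fixes $o$, so it equals $e^{i\varphi\sigma_z}$ for exactly one $\varphi$.

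States with negative current reduce to this case by $v\to\sigma_x\bar v$, which replaces $\theta$ by $-\theta$ and preserves the density. They give exactly one further value of $\varphi$.

Denote by $F_\pm(E)$ the values of a functional on these two states. By (6), $|\psi_n(0)|^2$ is precisely the Jacobian of the change of variable from $\varphi$ to $E_n$. For every realization of $\zeta$, therefore,
$$\int_0^{2\pi}\frac{d\varphi}{2\pi}\sum_nh(E_n)\,|\psi_n(0)|^2F_n=\frac1{2\pi}\int h(E)\,\big[F_+(E)+F_-(E)\big]\,dE. \tag{9}$$

Let $F$ depend on $|j|$ and on the density. The two terms then have equal averages, because Brownian motion is invariant under reflections. Taking $F=1$ and using rotation invariance gives $\rho=t/\pi$. Hence
$$\langle|\psi(0)|^2F\rangle=t^{-1}\,\mathbb EF_+ .$$
To remove the weight, insert $1=\int_0^t|\psi(y)|^2dy$ and rotate the point $y$ to the origin. We arrive at
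$$\boxed{\ \Big\langle F\big(|j|,\,|\psi(\cdot)|^2\big)\Big\rangle=\mathbb E\int_0^t\frac{dy}{t}\,F\Big(\frac1A,\ \frac{\cosh r(\cdot+y)}{A}\Big),\qquad A=\int_0^t\cosh r(x)\,dx,\ } \tag{10}$$
where $r$ is continued periodically. The sign of $j$ is independent of these variables and is equally likely to be $+$ or $-$.

In words: run a free hyperbolic Brownian motion for time $t$, and find the centre of the rotation by $2\theta$ that carries its starting point to its end point. The density of a level is proportional to the hyperbolic cosine of the distance from this centre. Its current is the inverse of the normalization integral. The path is not conditioned or weighted, and the flux enters only through the position of the centre.

## 3. Multipoint correlators and the distribution of the current

Use $c$ instead of $B_t$ as the integration variable. The map $c\mapsto B_t$ commutes with rotations about $o$, and (8) gives
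$$\sinh d\;\mathrm{d}d=4\sin^2\theta\,\cosh r\,\sinh r\;\mathrm{d}r .$$
Its area Jacobian is therefore $4\sin^2\theta\cosh r(0)$. Next move $c$ to the origin by an isometry. For any functional of $r(\cdot)$,
$$\mathbb EF=4\sin^2\theta\;\mathcal M\big[\cosh r(0)\,F\big],\qquad \mathcal M=\int dz\;\mathsf W^t_{z\to R_{2\theta}z}. \tag{11}$$
Here $R_\chi$ is the rotation by $\chi$ about the origin and $dz$ is the hyperbolic area. The measure $\mathsf W^t_{z\to z'}$ is the Wiener measure on paths from $z$ to $z'$, with total mass equal to the heat kernel.

The rotation commutes with $\Delta$ and with functions of $r$. By the Chapman–Kolmogorov equation, $\mathcal M$ is therefore invariant under cyclic shifts of $r(\cdot)$. The average over $y$ in (10) replaces $\cosh r(0)$ by $A/t$:
$$\langle F\rangle=\frac{4\sin^2\theta}{t}\,\mathcal M\Big[A\,F\Big(\frac1A,\frac{\cosh r(\cdot)}A\Big)\Big]. \tag{12}$$

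Introduce $H_s=-\Delta+s\cosh r$ for $s>0$. The Feynman–Kac formula gives
$$Z(s)\equiv\mathcal M\big[e^{-sA}\big]=\operatorname{Tr}\big(R_{2\theta}\,e^{-tH_s}\big)=\sum_{m\in\mathbb Z}\cos 2m\theta\sum_{n\ge0}e^{-t\varepsilon_{mn}(s)}. \tag{13}$$
The series converges absolutely, by the Golden–Thompson inequality. The $\varepsilon_{mn}$ are the eigenvalues of
$$H_{m,s}=-\frac{d^2}{dr^2}+\frac14+\frac{m^2-1/4}{\sinh^2r}+s\cosh r \tag{14}$$
on $r>0$, with the behaviour $r^{|m|+1/2}$ at the origin. The distribution of the current is then determined, at every $t$ and $\theta$, by the Laplace transform
$$\boxed{\ \big\langle e^{-s/|j|}\big\rangle=-\frac{4\sin^2\theta}{t}\,Z'(s).\ } \tag{15}$$

For the correlators take $0\le x_1\le\dots\le x_n\le t$ and $p_i\ge0$, and suppose $\eta=q+\sum p_i-1>0$. Writing $A^{-\eta}$ as a Laplace integral in (12), we obtain
$$\Big\langle|j|^q\prod_{i=1}^n|\psi(x_i)|^{2p_i}\Big\rangle=\frac{4\sin^2\theta}{t\,\Gamma(\eta)}\int_0^\infty\! ds\,s^{\eta-1}\operatorname{Tr}\Big[R_{2\theta}\,e^{-(t-x_n)H_s}\cosh^{p_n}\!r\cdots e^{-(x_2-x_1)H_s}\cosh^{p_1}\!r\;e^{-x_1H_s}\Big]. \tag{16}$$
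This extends the multipoint correlators of [1] to a finite ring with flux, jointly with the current.

For $F=|j|$, equations (11) and (12) give $\langle|j|\rangle=t^{-1}\mathbb E[1/\cosh r(0)]$. By (8) this is (4). The integral in (5) is thus proportional to $\int dz\,e^{t\Delta}(z,R_{2\theta}z)$, the elliptic term of the Selberg trace formula.

The agreement of $|j|$ with $J=1/(t\cosh r(0))$ stops at the mean. If $f$ is convex, so is $a\mapsto af(1/ta)$. Apply Jensen's inequality to $a=A/t$, the average of $\cosh r$ around the ring. Cyclic invariance and (11) then give
$$\langle f(|j|)\rangle\le\mathbb Ef(J). \tag{17}$$
For $f(x)=x^q$ with $q>1$ the inequality is strict.

## 4. Moments of the current in a long ring

In this section $\theta$ and $q$ are fixed and $t\to\infty$. The sign $\simeq$ means that the ratio tends to one, and $C$ denotes constants independent of $t$. From (5),
$$\langle|j|\rangle\simeq\sqrt\pi\,t^{-3/2}e^{-t/4}\sin\theta .$$
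The two sides of $q=1$ require different arguments.

### Moments with $q<1$

Put $\nu=(1-q)/2>0$. In the upper half-plane write $B_x=X_x+iY_x$, with $Y_x=e^{\sqrt2W_x-x}$ and $dX=\sqrt2\,Y\,dW'$. Here $W,W'$ are independent standard Brownian motions.

Let $\mathbb E^\nu$ be the average with weight $Y_t^{\nu+1/2}e^{-(\nu^2-1/4)t}$. Under it $\ln Y$ has drift $2\nu$. The process $B$ still has independent stationary increments in the group of maps $z\mapsto Yz+X$.

The mean of $Y^{\nu+1/2}$ over a circle of radius $d$ about $B_0$ is the Legendre function $f_\nu(d)=P_{\nu-1/2}(\cosh d)$. It is positive, and at large $d$
$$f_\nu(d)\simeq c_\nu e^{(\nu-1/2)d},\qquad c_\nu=\frac{\Gamma(\nu)}{\sqrt\pi\,\Gamma(\nu+1/2)} .$$
For functionals unchanged by motions of the plane, it follows that
$$\mathbb E^\nu F=e^{-(\nu^2-1/4)t}\,\mathbb E\big[f_\nu(d)F\big]. \tag{18}$$
On such functionals $\mathbb E^\nu$ is therefore invariant under time reversal combined with a reflection. With $S=A/\cosh r(0)$,
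$$\langle|j|^q\rangle=e^{-q(2-q)t/4}\;\mathbb E^\nu\Big[\frac{\cosh^{-q}r(0)}{f_\nu(d)}\,S^{-q}\Big]. \tag{19}$$
By (8) the fraction is bounded. It tends to $(2\sin\theta)^q/c_\nu$, because $d\ge\ln Y_t\to\infty$. It remains to control $S$.

**Bounds on $S$.** Let $b$ be the midpoint of $B_0B_t$, and put $d_x=\operatorname{dist}(B_0,B_x)$ and $d'_x=\operatorname{dist}(B_x,B_t)$. Hyperbolic trigonometry gives
$$\cosh\operatorname{dist}(c,b)=\frac{\cosh r(0)}{\cosh(d/2)}\le\frac1{\sin\theta},\qquad \cosh\operatorname{dist}(b,B_x)=\frac{\cosh d_x+\cosh d'_x}{2\cosh(d/2)} .$$
Hence
$$\frac{\cosh r(x)}{\cosh r(0)}\le C\big(e^{d_x-d}+e^{d'_x-d}\big). \tag{20}$$

Choose $p$ with $\max(0,\nu-\frac12)<p<2\nu$, and put $\kappa=\nu-\frac12-p<0$. Under $\mathbb E$ the distance $d_x$ has drift $\coth d_x\ge1$. The conditional mean of $e^{\kappa(d-d_x)}$, given the path up to $x$, is thus at most $e^{\kappa(\kappa+1)(t-x)}$. Also
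$$\mathbb Ee^{(\nu-1/2)d_x}\le C\,\mathbb Ef_\nu(d_x)=Ce^{(\nu^2-1/4)x}.$$
Substituting both bounds in (18),
$$\mathbb E^\nu e^{p(d_x-d)}\le Ce^{-p(2\nu-p)(t-x)}. \tag{21}$$

The largest displacement of $B$ during a unit time has all exponential moments. By Hölder's inequality with a slightly larger $p$, an exponential bound like (21) also holds for the supremum over a unit interval. Sum over these intervals, using Minkowski's inequality if $p\ge1$ and subadditivity if $p<1$. For some $\epsilon>0$ and all $K\ge0$,
$$\mathbb E^\nu\Big(\int_0^{t-K}e^{d_x-d}dx\Big)^p=\mathbb E^\nu\Big(\int_K^{t}e^{d'_x-d}dx\Big)^p\le Ce^{-\epsilon K}. \tag{22}$$

By (20) and (22), the interval $K<x<t-K$ contributes negligibly to $S$ for large $K$, uniformly in $t$. Moreover $S^{-q}$ is uniformly integrable. For $q<0$, take $|q|<p<1+|q|$ and $K=0$ in (22). For $q>0$, use $S\ge\exp(-\max_{x\le1}d_x)$.

**The limit of $S$.** Under $\mathbb E^\nu$ the point $B_t$ tends to the boundary point $\infty$. So do $b$ and $c$. Consequently $\cosh r(x)/\cosh r(0)\to1/Y_x$ uniformly on $[0,K]$.

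The limit is unchanged if $c$ is replaced by $B_{t/2}$. Thus the contribution of $[0,K]$ to $S$ is asymptotically an invariant functional of the first half of the path. By time reversal, the contribution of $[t-K,t]$ is the same functional of the reversed second half. These two functionals are independent.

Dufresne's identity [13] states that $\int_0^\infty e^{-\sqrt2W_x-2\nu x}dx$ has the law of $1/g$, where $g$ has density $g^{2\nu-1}e^{-g}/\Gamma(2\nu)$. Letting $K\to\infty$,
$$S\to\frac1{g_1}+\frac1{g_2}\quad\text{in law}, \tag{23}$$
with $g_1,g_2$ independent copies of $g$.

The sum $g_1+g_2$ is independent of the beta variable $g_1/(g_1+g_2)$. This gives $\mathbb E(1/g_1+1/g_2)^{-q}=\Gamma(2-q)/\Gamma(1-q)^2$. Therefore
$$\boxed{\ \langle|j|^q\rangle\simeq(2\sin\theta)^q\,\frac{\sqrt\pi\,\Gamma(1-\frac q2)\,\Gamma(2-q)}{\Gamma(\frac{1-q}2)\,\Gamma(1-q)^2}\;e^{-q(2-q)t/4},\qquad q<1.\ } \tag{24}$$

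At $q=0$ the same argument gives $\ln|j|=-d/2+O(1)$ in probability. Hence $\ln|j|$ is asymptotically Gaussian, with mean $-t/2$ and variance $t/2$. The density near $x=0$ tends to the known envelope $e^{-\sqrt2W_x-|x|}/S$ [8]. As a check,
$$\Big\langle\int|\psi|^4dx\Big\rangle=\mathbb ES^{-1}\to\frac13,$$
which reproduces the mean inverse size $\frac43\cdot\frac1{3l}=\frac4{9l}$ found in [1].

### Moments with $q>1$

Put $a=q-1$. By (16),
$$\langle|j|^q\rangle=\frac{4\sin^2\theta}{t\,\Gamma(a)}N(2\theta),\qquad N(\chi)=\int_0^\infty s^{a-1}\operatorname{Tr}\big(R_\chi e^{-tH_s}\big)\,ds. \tag{25}$$
The Fourier coefficients of $N$ are $N_m=\int s^{a-1}\operatorname{Tr}e^{-tH_{m,s}}\,ds$. We first evaluate them at fixed $m$.

Let $\Psi$ be the digamma function and $\gamma$ Euler's constant. Define
$$\ell=\ln(2/s)-3\gamma-\Psi(|m|+\tfrac12).$$
For large $\ell$, modify (14) as follows. On $r<\ell/2$ drop the term $s\cosh r$. On $r>\ell/2$ keep only the potential $\frac14+\frac s2e^r$. The potential changes uniformly by $O(e^{-\ell/2})$, and by the minimax principle so do the eigenvalues.

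At $\varepsilon=\frac14+p^2$ the solutions in the two regions are
$$\sqrt{\sinh r}\,P^{-|m|}_{-1/2+ip}(\cosh r)\qquad\text{and}\qquad K_{2ip}\big(\sqrt{2s}\,e^{r/2}\big).$$
Near $r=\ell/2$, up to constant factors and errors $O(e^{-\ell/2})$, they and their derivatives are those of
$$\sin\Big(pr+\arg\frac{\Gamma(1+ip)}{\Gamma(|m|+\frac12+ip)}\Big)\qquad\text{and}\qquad\sin\Big(p\ln\frac2s-pr+\arg\Gamma(1+2ip)\Big).$$
The eigenfunction with $n$ nodes is obtained when the two phases add up to $\pi(n+1)$. This means $p\ell+O(p^3)=\pi(n+1)$. For $n=0,1$ we get
$$\varepsilon_{mn}(s)=\frac14+\frac{\pi^2(n+1)^2}{\ell^2}+O(\ell^{-5}). \tag{26}$$

The radial heat kernel at unit time is bounded on the diagonal. By the Golden–Thompson inequality,
$$\operatorname{Tr}e^{-H_{m,s}}\le C\int_0^\infty e^{-s\cosh r}dr=CK_0(s).$$
So all terms with $n\ge1$ together are at most $CK_0(s)e^{-(t-1)\varepsilon_{m1}}$, which by (26) is negligible in $N_m$. The region $s>s_0$ is negligible too, since there $\varepsilon_{m0}\ge\varepsilon_{m0}(s_0)>\frac14$.

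What remains is the integral $\int e^{-a\ell-\pi^2t/\ell^2}d\ell$. Its saddle point is
$$\ell_*=(2\pi^2t/a)^{1/3},$$
where the error $t\,O(\ell^{-5})$ tends to zero. Laplace's method gives
$$N_m\simeq(2e^{-3\gamma})^a\,u_{|m|}\sqrt{\frac{2\pi\ell_*}{3a}}\;e^{-t/4-3a\ell_*/2},\qquad u_m=e^{-a\Psi(m+1/2)}. \tag{27}$$

The sum over $m$ needs care, because $u_m\sim m^{-a}$. The sequence $u_m$ is strictly convex and decreases to zero. Summing twice by parts, we see that
$$G_a(\theta)=\sum_{m\in\mathbb Z}u_{|m|}\cos2m\theta$$
is a positive combination of Fejér kernels. It is integrable, continuous and strictly positive on $(0,\pi)$. By (27), the probability density $N(\chi)/2\pi N_0$ converges weakly to $G_a(\chi/2)/2\pi u_0$.

Given the radial path, the angular increment of Brownian motion is Gaussian. Hence this density is a mixture of wrapped normal densities. Away from $\chi=0$, such densities and their derivatives are bounded uniformly in the variance. By the Arzelà–Ascoli theorem the convergence is therefore pointwise there. Substituting in (25),
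$$\boxed{\ \langle|j|^q\rangle\simeq\frac{4(2e^{-3\gamma})^a}{t\,\Gamma(a)}\sqrt{\frac{2\pi\ell_*}{3a}}\;\sin^2\theta\,G_a(\theta)\,\exp\Big[-\frac t4-3\Big(\frac{\pi a}{2}\Big)^{2/3}t^{1/3}\Big],\qquad a=q-1>0.\ } \tag{28}$$

These moments come from states whose density varies around the ring only by a factor of about $e^{\ell_*}$. The exponent $1/3$ reflects the cost of confining a Brownian path, as in the trapping problem [14].

By contrast, $tJ$ is of order one whenever $d\le1$, an event with probability of order $t^{-3/2}e^{-t/4}$. So $\mathbb EJ^q$ exceeds the true moment (28) by a factor growing like $\exp(\mathrm{const}\;t^{1/3})$.

## 5. Total current of the Fermi sea

The spectrum of (1) is unbounded below, so we define the total current at chemical potential $\mu$ with a smooth cutoff:
$$I(\mu)=\lim_{\delta\to+0}\sum_{E_n<\mu}j_ne^{\delta(E_n-\mu)}.$$

For complex energy $z$ with $\operatorname{Im}z=y>0$, equation (1) gives $(v^\dagger\sigma_zv)'=-2y|v|^2$. Hence $M$ has no eigenvalue on the unit circle, and its smaller eigenvalue $\lambda(z)$ is analytic and obeys $|\lambda|\le e^{-ty}$. The function
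$$D(z)=\frac{\sin\theta}{\tau(z)-\cos\theta}=2\sum_{m\ge1}\lambda(z)^m\sin m\theta \tag{29}$$
decays exponentially away from the real axis. By (6) its poles are simple, with residues $-j_n$.

The matrix $T(x;0)^{-1}T(x;z)$ solves an ordinary linear equation whose coefficient is continuous and proportional to $z$. So $\tau$ is entire of exponential type, and Hadamard's theorem gives, with a real $\beta$,
$$\frac{D(\mu+iy)}{D(\mu)}=e^{i\beta y}\prod_n\frac{e^{-iy/(E_n-\mu)}}{1-iy/(E_n-\mu)}. \tag{30}$$
In particular $|D(\mu+iy)|\le|D(\mu)|$.

Integrate $D(z)e^{\delta(z-\mu)}$ around the strip $\mu'<\operatorname{Re}z<\mu$. Send $\mu'\to-\infty$ through points where $|\tau|\ge1$. Such a point lies between any two levels, since by (6) $\tau'\neq0$ wherever $|\tau|<1$. The left side of the strip drops out, and
$$I(\mu)=-\frac1{2\pi}\int_{-\infty}^\infty D(\mu+iy)\,dy. \tag{31}$$

### Fixed number of electrons

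The right side of (30) is the characteristic function of $\beta+\sum_n(\xi_n-1)/(E_n-\mu)$, where the $\xi_n$ are independent standard exponential variables (compare [15]). Its integral is $2\pi$ times a probability density at zero, so it is nonnegative. Thus $I(\mu)D(\mu)\le0$.

Since $D$ changes sign at each level, the currents $I_n$, with levels filled up to $E_n$, alternate in sign. This is the familiar parity rule [16]. Together with $I_n-I_{n-1}=j_n$ it gives
$$|j_n|=|I_n|+|I_{n-1}|. \tag{32}$$

All these quantities are bounded by $1/t$. Summing over a long energy window then shows that $|I_n|$ and $|I_{n-1}|$ have the same level averages. Convexity of $x^q$ in (32) yields
$$\boxed{\ \langle|I|\rangle=\tfrac12\langle|j|\rangle,\qquad 2^{-q}\langle|j|^q\rangle\le\langle|I|^q\rangle\le\tfrac12\langle|j|^q\rangle\quad(q\ge1).\ } \tag{33}$$
For $0<q<1$ the inequalities are reversed.

This settles the relation left open in [1]. The mean absolute total current is one half of (5). Its root mean square lies between $1/2$ and $1/\sqrt2$ times that of a single level, so it has the stretched exponential factor of (28) as well.

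### Fixed chemical potential

By (29) and (31), $I=\sum_mI^{(m)}\sin m\theta$ in $L^2(d\theta)$, where
$$I^{(m)}=-\frac2\pi\operatorname{Re}\int_0^\infty\lambda(\mu+iy)^m\,dy. \tag{34}$$

Averages of products of $\lambda$ are analytic in the energies and invariant under a common real shift. They are therefore invariant under a common imaginary shift, and so they vanish. For the same reason, $\mathbb E\,\lambda(z)^m\overline{\lambda(z')}{}^{m'}$ depends only on $z-\bar z'$. Hence $\mathbb EI^{(m)}=0$, and
$$\mathbb E\,I^{(m)}I^{(m')}=\frac2{\pi^2}\int_0^\infty s\,\operatorname{Re}\mathbb E\big[\lambda^m\bar\lambda^{m'}\big]_{z=is/2}\,ds. \tag{35}$$

To calculate the integrand we use the discrete series of $SU(1,1)$. For $k\ge1$, let $\pi_k(M)f(v)=f(M^{-1}v)$ act on holomorphic functions of degree $-k$ in the cone $|v_1|>|v_2|$. An orthonormal basis is
$$\sqrt{(k)_n/n!}\;v_2^n\,v_1^{-k-n},\qquad n\ge0,$$
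which we label by the weight $w=k+2n$. The matrices $\sigma_z,\sigma_+,\sigma_-$ act as $w,\ K_+,\ -K_+^\dagger$. The operator $K_+$ raises $w$ by two, with matrix element
$$b_k(w)=\tfrac12\sqrt{(w+1)^2-(k-1)^2}.$$

For $y>0$, the operator $\pi_k(M)$ is a limit of products of unitary operators and factors $e^{-yw\,dx}$. It is therefore a contraction. By Hölder's inequality for Schatten norms, its trace norm is at most $\sum_we^{-tyw}$. Its eigenvalues are $\lambda^w$, so
$$\chi_k\equiv\operatorname{Tr}\pi_k(M)=\frac{\lambda^k}{1-\lambda^2},\qquad\lambda^m=\chi_m-\chi_{m+2}.$$

Put $Z_{kk'}(s)=\mathbb E\,\chi_k\bar\chi_{k'}$ at $z=is/2$. The average over $\varphi$ keeps only equal weights $w=w'$ in the trace of $\pi_k\otimes\bar\pi_{k'}$. In particular $Z_{kk'}=0$ when $k-k'$ is odd.

On this tensor product the noise acts as $Q\,d\zeta-Q^\dagger d\bar\zeta$, with $Q=K_+\otimes1-1\otimes K_+^\dagger$. By Itô's formula the averaged evolution is generated by $-\mathsf H$, where
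$$\mathsf H=\tfrac12(QQ^\dagger+Q^\dagger Q)+\tfrac s2(w+w').$$
For $w=w'=\max(k,k'),\ \max(k,k')+2,\dots$ this is the symmetric tridiagonal matrix
$$\mathsf H_{ww}=\frac{2w^2+2-(k-1)^2-(k'-1)^2}{4}+sw,\qquad \mathsf H_{w,w+2}=-b_k(w)\,b_{k'}(w). \tag{36}$$
For $k=k'=1$ it is an operator of the kind introduced by Berezinskii [17].

No condition at $w=\infty$ is needed. By $2bb'\le b^2+b'^2$, each diagonal entry exceeds the sum of the moduli of the other entries in its row. A nonzero solution of $(\mathsf H+1)f=0$ therefore grows in modulus and is not square summable. So $\mathsf H$ is essentially self-adjoint on finite sequences, and the averaged contraction semigroup is $e^{-t\mathsf H}$. We obtain
$$\boxed{\ \mathbb E\,I^{(m)}I^{(m')}=\frac2{\pi^2}\int_0^\infty\! s\,\big[Z_{m,m'}-Z_{m+2,m'}-Z_{m,m'+2}+Z_{m+2,m'+2}\big]\,ds,\ } \tag{37}$$
with $Z_{kk'}=\operatorname{Tr}e^{-t\mathsf H}$ for even $k-k'$. Each integral converges, because $Z_{kk'}\le\sum_we^{-tsw}$.

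As a check, remove the disorder, so that $\mathsf H=sw$. Then (37) gives $2\delta_{mm'}/(\pi mt)^2$. This agrees with the clean harmonics $I^{(m)}=-(2/\pi mt)\cos m(\varphi+\mu t)$.

## 6. Conclusion

The mean current and the infinite-line density statistics of [1] are special cases of the single law (10), which holds for every circumference and every $0<\theta<\pi$. It supplies the distribution of the current of an individual level, which the transfer matrix at one energy does not determine. In a long ring the difference matters: the single-energy quantity $J$ overestimates every moment above the first by a stretched exponential factor.

The results concern noninteracting electrons in the one-channel model (1)–(2). Corrections in $1/kl$ have not been considered. At finite $t$, formulas (15), (16) and (37) are exact, but they involve the spectra of (14) and (36), which I have not reduced to elementary functions. For the total current I have found the exact mean, bounds on all positive moments, and the covariance at fixed chemical potential, but not the full distribution.
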